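\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\field}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The exponent of the Erd\H{o}s-Gy\'arf\'as function $f(n,6,6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,p)$ be the least number of colors in an edge-coloring of $K_n$ in which every $p$ vertices span at least $p$ colors. Erd\H{o}s and Gy\'arf\'as proved that $f(n,p,p)\geq n^{1/(p-2)}-1$, and this exponent is known to be correct for $p\leq 5$. We show that it is also correct for $p=6$, so that $f(n,6,6)=n^{1/4+o(1)}$, and we prove that $f(n,8,8)\leq n^{1/5+o(1)}$. The previous upper bounds, due to Cameron and Heath, were $n^{1/3+o(1)}$ and $n^{1/4+o(1)}$. The exponents for $p=7,9,10$ are improved as well.

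Our colorings are explicit, and each color class lies in the zero set of a bilinear form on a finite projective space. We also prove that $p=6$ is the last case in which such a coloring of a dense subset of $\PG(p-2,q)$, with $q$ odd, can attain the exponent $1/(p-2)$.
\end{abstract}

\section{Introduction}

An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if at least $q$ colors appear on the edges inside each set of $p$ vertices. The Erd\H{o}s-Gy\'arf\'as function $f(n,p,q)$ is the smallest number of colors in such a coloring. We consider the diagonal case $q=p$, with $p$ fixed and $n\to\infty$.

Erd\H{o}s and Gy\'arf\'as~\cite{EG} proved that
\begin{equation}\label{EGbounds}
n^{\frac{1}{p-2}}-1\leq f(n,p,p)\leq O\left(n^{\frac{2}{p-1}}\right).
\end{equation}
Conlon, Fox, Lee, and Sudakov~\cite{CFLS} later showed that $f(n,p,p-1)=n^{o(1)}$, so the diagonal is exactly where polynomial growth begins. The upper bound in~\eqref{EGbounds} has been lowered by a power of $\log n$, first for large $p$ by Bennett, Dudek, and English~\cite{BDE}, and then for all $p\geq4$ by Bennett, Delcourt, Li, and Postle~\cite{BDLP}.

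Apart from the easy case $p=3$, the exponent has been determined twice. Mubayi~\cite{Mubayi} proved that $f(n,4,4)=n^{1/2+o(1)}$, and Cameron and Heath~\cite{CH55} proved that $f(n,5,5)=n^{1/3+o(1)}$. Both arguments take the product of an algebraic coloring and a coloring with $n^{o(1)}$ colors. In~\cite{CH}, Cameron and Heath developed this into a general method and obtained
\[f(n,6,6)\leq n^{1/3+o(1)};\qquad f(n,8,8)\leq n^{1/4+o(1)}.\]
To our knowledge these are the best published bounds. We improve both, and the first improvement is optimal up to the $o(1)$ term.

\begin{theorem}\label{Six}
We have $f(n,6,6)=n^{1/4+o(1)}$.
\end{theorem}

\begin{theorem}\label{Eight}
We have $f(n,8,8)\leq n^{1/5+o(1)}$.
\end{theorem}

The same colorings apply to larger cliques, and they give the following exponents for $f(n,p,p)$.
\[
\begin{array}{l|ccccc}
p&6&7&8&9&10\\ \hline
\text{previous upper bound}&1/3&1/3&1/4&1/4&2/9\\
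\text{new upper bound}&1/4&1/4&1/5&1/5&1/5\\
\text{lower bound}&1/4&1/5&1/6&1/7&1/8
\end{array}
\]

Our starting point is the structural result of~\cite{CH}, which we state using the next definition.

\begin{definition}
A set $S$ of vertices has a \emph{tree structure} under an edge-coloring if $|S|=1$, or if $S$ can be split into two nonempty parts, each with a tree structure, so that all edges between the parts have the same color. A tree structure is \emph{leftover} if its $|S|-1$ splits have distinct colors.
\end{definition}

\begin{theorem}[Cameron and Heath {\cite[Theorem 1.1]{CH}}]\label{CHtheorem}
For each fixed $p\geq3$, $K_n$ has a $(p,p-1)$-coloring with $n^{o(1)}$ colors under which every $p$-set spanning exactly $p-1$ colors has a leftover structure.
\end{theorem}

It therefore suffices to find colorings without large tree structures. The Modified Dot Product coloring of~\cite{CH} does this through orthogonality: the two parts of a split cannot both span large subspaces. Such an argument is wasteful whenever the parts are linearly dependent. We replace the dot product by non-symmetric bilinear forms which all have the same associated quadratic form $x_1^2-\nu x_0^2$, where $\nu$ is a nonsquare. In Section~\ref{Prelim} we show that every dependence then comes from a vector in one fixed subspace of codimension two. In Section~\ref{SixSection} we exclude dependences altogether by a quadratic residue condition on the vertices, which gives Theorem~\ref{Six}. In Section~\ref{EightSection} we vary the forms so that two dependences cannot occur together, which gives Theorem~\ref{Eight}.

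We do not determine the exponent for any $p\geq7$. However, we prove in Section~\ref{LimitSection} that the direct continuation of this approach cannot reach the lower bound. From now on, $q$ denotes an odd prime power.

\begin{definition}
Consider an edge-coloring of the complete graph on a linearly ordered set of points of the projective space $\PG(d,q)$. A color $c$ is \emph{bilinear} if there is a nonzero bilinear form $B_c$ on $\field_q^{d+1}$ such that $B_c(x,y)=0$ for every edge $x<y$ of color $c$. The coloring is \emph{bilinear} if all of its colors are.
\end{definition}

\begin{theorem}\label{Limit}
Fix $p\geq7$ and let $q\to\infty$. Every bilinear coloring of a set of $q^{p-2-o(1)}$ points of $\PG(p-2,q)$ with at most $q^{1+o(1)}$ colors contains, for large $q$, a $p$-clique with fewer than $p$ colors.
\end{theorem}

The coloring behind Theorem~\ref{Six} shows that this statement is false for $p=6$. Cameron and Heath~\cite{CH} suggested that splitting the color classes of their coloring might give the exponent $1/(p-2)$ for $p\geq 6$. Each of those classes satisfies an equation $x\cdot y=\alpha$ or $x_i+y_i=\alpha$, so it is bilinear in homogeneous coordinates, and splitting preserves this. Theorem~\ref{Limit} shows that no splitting of their $(p-2)$-dimensional coloring succeeds when $p\geq7$.

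\section{Tree structures and bilinear forms}\label{Prelim}

\subsection{Blocks and levels}

The first lemma is the way Theorem~\ref{CHtheorem} is applied in~\cite{CH}.

\begin{lemma}\label{Reduction}
If $K_n$ has an edge-coloring $\varphi$ with $k$ colors under which no $p$-set has a tree structure, then $f(n,p,p)\leq kn^{o(1)}$.
\end{lemma}

\begin{proof}
Let $\psi$ be the coloring from Theorem~\ref{CHtheorem}, and suppose that a $p$-set $S$ spans at most $p-1$ colors under the product $\psi\times\varphi$. Since $S$ spans at least $p-1$ colors under $\psi$, the colorings $\psi$ and $\psi\times\varphi$ partition its edges into the same $p-1$ classes. Hence $S$ has a leftover structure under $\psi$, and each of its splits is also monochromatic under $\varphi$, a contradiction.
\end{proof}

Given a tree structure on $S$, we call the sets which get split its \emph{blocks}. The \emph{color of a block} is the color of the edges between its two parts. Any two blocks are nested or disjoint. A block other than $S$ is \emph{proper}; it is one of the two parts of another block, its \emph{parent}.

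Whenever we color the pairs of a set $X$, we first label its elements arbitrarily with distinct binary strings of length $L=\lceil\log_2|X|\rceil$ and order $X$ lexicographically by label. The \emph{level} $\ell(x,y)\in\{1,\ldots,L\}$ of an edge is the first position at which the labels of its ends differ.

\begin{lemma}\label{Levels}
Suppose that the color of an edge determines its level. Then the parts of any block $T$ can be named $T^-$ and $T^+$ so that $a<b$ for all $a\in T^-$ and $b\in T^+$. Moreover, every block strictly contained in $T$ has a color of larger level than that of $T$.
\end{lemma}

\begin{proof}
Let $\ell$ be the level of the edges between the parts. All labels in $T$ agree before position $\ell$. At position $\ell$, the labels in one part have a $0$ and those in the other have a $1$. Both claims follow.
\end{proof}

\subsection{Admissible colorings}

Fix a nonsquare $\nu\in\field_q$. On $V=\field_q^{d+1}$, with coordinates $x_0,\ldots,x_d$, let
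\[Q(x)=x_1^2-\nu x_0^2,\qquad [x,y]_{ij}=x_iy_j-x_jy_i.\]
The zeros of $Q$ form the subspace $R=\{x:x_0=x_1=0\}$. We write $\spn{A}$ for the linear span of $A\subseteq V$.

\begin{definition}
An edge-coloring of the complete graph on $X\subseteq V\setminus R$ is \emph{admissible} if the color of an edge determines its level, and for each color $c$ there is a nondegenerate bilinear form $B_c$ on $V$ such that
\begin{itemize}
\item $B_c(x,x)=Q(x)$ for all $x\in V$; and
\item $B_c(x,y)=0$ for every edge $x<y$ of color $c$.
\end{itemize}
For a block $T$ of color $c$, we write $B_T=B_c$ and $Z_T=\spn{T^-}\cap\spn{T^+}$.
\end{definition}

\begin{lemma}\label{Counting}
Let $S$ have a tree structure under an admissible coloring.
\begin{enumerate}
\item If $T$ is a block and $z\in Z_T$, then $z\in R$ and $B_T(z,x)=B_T(x,z)=0$ for all $x\in\spn T$.
\item We have $|S|\leq d+1+\sum_T\dim Z_T$, where the sum is over all proper blocks.
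\end{enumerate}
\end{lemma}

\begin{proof}
The form $B_T$ vanishes on $\spn{T^-}\times\spn{T^+}$. Thus $Q(z)=B_T(z,z)=0$, so $z\in R$. It follows that for every $x\in V$,
\[B_T(x,z)+B_T(z,x)=Q(x+z)-Q(x)-Q(z)=0.\]
The first term on the left vanishes for $x\in T^-$ and the second for $x\in T^+$. Hence both vanish on $\spn T$.

For the second part we may assume that $|S|\geq2$. Every block satisfies
\[\dim\spn T=\dim\spn{T^-}+\dim\spn{T^+}-\dim Z_T.\]
Applying this to all proper blocks gives $|S|=\dim\spn{S^-}+\dim\spn{S^+}+\sum_{T\neq S}\dim Z_T$. Since $B_S$ is nondegenerate, $\dim\spn{S^-}+\dim\spn{S^+}\leq d+1$.
\end{proof}

\section{Slope coloring}\label{SixSection}

In this section $d=4$. We define an admissible coloring $\varphi$ and prove the following.

\begin{lemma}\label{NoDependence}
Under $\varphi$, every proper block $T$ of a tree structure has $Z_T=0$.
\end{lemma}

\subsection{The construction}

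The vertex set is
\[X=\{x\in\field_q^5: x_0=1\text{ and }Q(x)\text{ is a nonsquare}\}.\]
A restriction of this kind was used by Bishnoi, Ihringer, and Pepe~\cite{BIP} to remove cliques from orthogonality graphs. Define the bilinear form
\[G(x,y)=x_1y_1-\nu x_0y_0+[x,y]_{23}+[x,y]_{04}.\]
For $x<y$ in $X$, let $i$ be the first index in the list $2,3,1,4$ for which $x_i\neq y_i$, and set
\[\varphi(x,y)=\left(\ell(x,y),\ i,\ \frac{G(x,y)}{y_i-x_i}\right).\]
We call $i$ the \emph{type} of the color. To a color $(\ell,i,\lambda)$ we attach the form
\[B(x,y)=G(x,y)-\lambda[x,y]_{0i}.\]
Clearly $B(x,x)=Q(x)$. Since $[x,y]_{0i}=y_i-x_i$ on $X$, the form vanishes on all edges $x<y$ of this color.

It remains to check that $B$ is nondegenerate. For $z\in R$ and $y\in V$ we have
\begin{equation}\label{OnR}
B(z,y)=z_2y_3-z_3y_2-(z_4-\lambda z_i)y_0.
\end{equation}
An edge $x<y$ of type $4$ has $G(x,y)=Q(x)+y_4-x_4$, so every color of type $4$ that is used has $\lambda\neq1$. Therefore, for every type,
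\begin{equation}\label{Zero}
z\in R,\quad z_2=z_3=0,\quad z_4-\lambda z_i=0\qquad\Longrightarrow\qquad z=0.
\end{equation}
If $B(z,\cdot)=0$, then $Q(z)=0$, so $z\in R$, and~\eqref{OnR} and~\eqref{Zero} give $z=0$. Hence $\varphi$ is admissible.

\subsection{Number of colors}

If $\chi$ is the quadratic character of $\field_q$, then $\sum_{s\in\field_q}\chi(s^2-\nu)=-1$, and no term is zero. So $s^2-\nu$ is a nonsquare for $(q+1)/2$ values of $s$, and $|X|=q^3(q+1)/2$. Given $n$, take the least odd prime $q$ with $q^4\geq2n$ and restrict $\varphi$ to any $n$ vertices. Bertrand's postulate gives $q=O(n^{1/4})$, so the number of colors is at most
\[4qL=O(n^{1/4}\log n).\]

\subsection{Proof of Lemma~\ref{NoDependence}}

Suppose that $T$ is a proper block of color $(\ell,i,\lambda)$ and that $z\in Z_T$ is nonzero. By Lemma~\ref{Counting} and~\eqref{OnR}, we have $z\in R$ and
\begin{equation}\label{Constant}
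z_2x_3-z_3x_2=z_4-\lambda z_i\qquad\text{for all }x\in T.
\end{equation}
In particular, $(z_2,z_3)\neq(0,0)$ by~\eqref{Zero}.

The vector $z$ is a linear combination of the vertices of $T$, and the coefficients sum to $z_0=0$. So the pair $(x_2,x_3)$ is not constant on $T$. On the other hand, this pair is constant on any block of type $1$ or $4$. Hence $T$ and its parent $U$ both have types in $\{2,3\}$.

Choose $a\in T^-$ and $b\in T^+$. The vector $(b_2-a_2,b_3-a_3)$ is nonzero, and by~\eqref{Constant} it is proportional to $(z_2,z_3)$. We rescale $z$ so that the two are equal. Then
\[u=b-a-z=(0,u_1,0,0,u_4)\]
lies in $\spn T$, and $u_1=b_1-a_1$. If $B$ is the form of any color of type $2$ or $3$, then
\begin{equation}\label{OnU}
B(x,u)=x_1u_1+u_4,\qquad B(u,x)=x_1u_1-u_4\qquad\text{for all }x\in X.
\end{equation}
We use this twice. First, $B_T(a,b)=B_T(a,z)=0$, so $B_T(a,u)=-Q(a)$. This gives
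\[u_4=-Q(a)-a_1(b_1-a_1)=\nu-a_1b_1.\]
Second, choose $y\in U\setminus T$. Since $u\in\spn T$, one of $B_U(y,u)$ and $B_U(u,y)$ is zero. So~\eqref{OnU} gives $u_4=\pm y_1u_1$. Therefore,
\[Q(a)Q(b)=(\nu-a_1b_1)^2-\nu(b_1-a_1)^2=u_4^2-\nu u_1^2=u_1^2\,Q(y).\]
The left side is a product of two nonsquares, so it is a nonzero square. The right side is zero or a nonsquare. This contradiction proves the lemma. \qed

\medskip
By Lemmas~\ref{Counting} and~\ref{NoDependence}, a set with a tree structure under $\varphi$ has at most five vertices. Lemma~\ref{Reduction} now gives $f(n,p,p)\leq n^{1/4+o(1)}$ for every fixed $p\geq6$. Together with the lower bound in~\eqref{EGbounds}, this proves Theorem~\ref{Six}.

\section{Twisted symplectic coloring}\label{EightSection}

In this section $d=5$. We define an admissible coloring $\rho$ with the following property.

\begin{lemma}\label{OneDependence}
If $q$ is large, then every tree structure under $\rho$ satisfies $\sum_T\dim Z_T\leq1$, where the sum is over all proper blocks.
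\end{lemma}

\subsection{The construction}

Let $K=\field_{q^2}$, let $g$ generate $K^*$, and let $\Tr:K\to\field_q$ be the trace. For $\alpha,\alpha'\in K$, let $\det(\alpha,\alpha')$ be their determinant in a fixed basis of $K$ over $\field_q$. All spans and dimensions below are over $\field_q$.

Identify the four-dimensional space $R$ with $K^2$, and write $x\in V$ as $x=(x_0,x_1,w_x)$ with $w_x=(\alpha_x,\beta_x)\in R$. Put $t(x)=\Tr(\alpha_x)$. The vertex set is
\[X=\{x\in V:(x_0,x_1)\neq(0,0)\text{ and }t(x)=1\}.\]
For an integer $e$ and $\delta\in\{0,1\}$, define an alternating form on $R$ by
\[\omega_{e,\delta}\big((\alpha,\beta),(\alpha',\beta')\big)=\Tr\big(g^e(\alpha\beta'-\beta\alpha')\big)+\delta\det(\alpha,\alpha').\]
This form is nondegenerate. Indeed, if $(\alpha,\beta)$ is orthogonal to every $(0,\beta')$, then $\alpha=0$, and if it is also orthogonal to every $(\alpha',0)$, then $\beta=0$.

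Each level $\ell$ is given five alternating forms on $V$:
\begin{align*}
\Lambda_{\ell,1}(x,y)&=\omega_{2\ell,0}(w_x,w_y), &
\Lambda_{\ell,4}(x,y)&=\omega_{2\ell,0}(w_x,w_y)+t(x)y_0-x_0t(y),\\
\Lambda_{\ell,2}(x,y)&=\omega_{2\ell+1,0}(w_x,w_y), &
\Lambda_{\ell,5}(x,y)&=\omega_{2\ell,0}(w_x,w_y)+t(x)y_1-x_1t(y),\\
\Lambda_{\ell,3}(x,y)&=\omega_{2\ell,1}(w_x,w_y).
\end{align*}
Let $x,y\in X$ be distinct, and suppose that the first three forms vanish at $(x,y)$. Since $g^{2\ell},g^{2\ell+1}$ is a basis of $K$, we get $\alpha_x\beta_y=\beta_x\alpha_y$ and $\det(\alpha_x,\alpha_y)=0$. As $\alpha_x$ and $\alpha_y$ both have trace $1$, they are equal and nonzero, and so $w_x=w_y$. Conversely, if $w_x=w_y$, then the first three forms vanish, while the last two take the values $y_0-x_0$ and $y_1-x_1$, which are not both zero.

Next, for $\varepsilon\in\{0,1\}$ let
\[N_\varepsilon(x,y)=x_1y_1-\nu x_0y_0+\varepsilon[x,y]_{01}.\]
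These two forms cannot both vanish at a pair from $X$, because $[x,y]_{01}=0$ makes $N_0(x,y)$ a nonzero multiple of $Q(x)$.

For an edge $x<y$ of level $\ell$, take the least $j$ with $\Lambda_{\ell,j}(x,y)\neq0$ and the least $\varepsilon$ with $N_\varepsilon(x,y)\neq0$, and set
\[\rho(x,y)=\left(\ell,\ j,\ \varepsilon,\ \frac{N_\varepsilon(x,y)}{\Lambda_{\ell,j}(x,y)}\right).\]
To the color $(\ell,j,\varepsilon,\lambda)$ we attach $B=N_\varepsilon-\lambda\Lambda_{\ell,j}$. This form vanishes on the edges of that color and has $B(x,x)=Q(x)$. Since $\lambda\neq0$, its restriction to $R$ is nondegenerate. Any $z$ with $B(z,\cdot)=0$ lies in $R$ and is therefore zero. So $\rho$ is admissible.

\subsection{Number of colors}

Here $|X|=(q^2-1)q^3\geq q^5/2$. If $q$ is the least odd prime with $q^5\geq2n$, then $\rho$ induces a coloring of $K_n$ with at most $10qL=O(n^{1/5}\log n)$ colors. We assume that $q$ is large enough that $4L\leq q$.

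\subsection{Definitions and lemmas}

For a nonzero $z\in R=K^2$, write its first nonzero $K$-coordinate as $g^{\theta(z)}$.

\begin{lemma}\label{Angles}
Let $z,z'\in R$ be nonzero. If the functionals $\omega_{e,\delta}(z,\cdot)$ and $\omega_{e',\delta'}(z',\cdot)$ have the same kernel, then
\[e+\theta(z)\equiv e'+\theta(z')\pmod{q+1}.\]
\end{lemma}

\begin{proof}
The first functional is $c$ times the second for some $c\in\field_q^*$. Write $z=(\alpha,\beta)$ and $z'=(\alpha',\beta')$. Evaluating on $\{0\}\times K$ gives $g^e\alpha=cg^{e'}\alpha'$, so $\alpha$ and $\alpha'$ are both nonzero or both zero. In the second case, evaluating on $K\times\{0\}$ gives $g^e\beta=cg^{e'}\beta'$. The claim follows in either case because $c$ is a power of $g^{q+1}$.
\end{proof}

\begin{definition}
A block $T$ of color $(\ell,j,\varepsilon,\lambda)$ is \emph{ordinary} if $j\leq3$. In this case we write $\omega_T$ for the form $\omega_{e,\delta}$ that defines $\Lambda_{\ell,j}$, and $e_T$ for its exponent $e$. We also let
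\[P_T=\spn{w_x:x\in T},\qquad H_T(z)=\{w\in R:\omega_T(z,w)=0\}\quad\text{for }z\in R.\]
\end{definition}

A block is ordinary exactly when $w_x$ is not constant on it. So a block containing an ordinary block is ordinary. If $T'\subsetneq T$ are ordinary blocks, then Lemma~\ref{Levels} gives
\begin{equation}\label{Exponents}
0<e_{T'}-e_T<2L.
\end{equation}
If $T$ is ordinary and $z\in R$, then $B_T(z,x)=-B_T(x,z)=-\lambda\omega_T(z,w_x)$ for all $x\in V$. Consequently, if $A$ is either part of $T$ and $y\in T\setminus A$, then
\begin{equation}\label{Orthogonal}
\omega_T(z,w_y)=0\qquad\text{for all }z\in\spn A\cap R.
\end{equation}
In contrast, the choice of $j$ guarantees that
\begin{equation}\label{Nonzero}
\omega_T(w_a,w_y)\neq0\qquad\text{for all }a\in A.
\end{equation}

\begin{lemma}\label{Hyperplane}
If $T$ is a block and $z\in Z_T$ is nonzero, then $T$ is ordinary, $P_T=H_T(z)$, and $\dim Z_T=1$.
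\end{lemma}

\begin{proof}
By Lemma~\ref{Counting}, $z\in\spn T\cap R$ and $B_T(z,x)=0$ for all $x\in T$. In particular, $z$ is a linear combination of the vectors $w_x$ with $x\in T$.

Suppose that $T$ has $j\in\{4,5\}$, and let $w$ be the common value of $w_x$ on $T$. Then $z=cw$ with $c\neq0$, and $0=B_T(z,x)=-\lambda c\,x_{j-4}$ for every $x\in T$. But the coordinate $x_{j-4}$ differs between the ends of an edge of this color. So $T$ is ordinary.

It follows that $z\in P_T\subseteq H_T(z)$. Take $a\in T^-$ and $b\in T^+$. The vectors $w_a$ and $w_b$ are orthogonal to $z$ under $\omega_T$, and by~\eqref{Nonzero} they are not orthogonal to each other. Hence $w_a,w_b,z$ are linearly independent, and $P_T$ is all of the three-dimensional space $H_T(z)$. As $\omega_T$ is nondegenerate, $P_T$ determines $z$ up to a scalar.
\end{proof}

\subsection{Proof of Lemma~\ref{OneDependence}}

By Lemma~\ref{Hyperplane}, it suffices to rule out two distinct proper blocks $T$ and $T'$ with nonzero vectors $z\in Z_T$ and $z'\in Z_{T'}$. Both blocks would be ordinary. All congruences below are modulo $q+1$.

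\emph{Case 1}: $T$ and $T'$ are disjoint. Then they lie in different parts of some ordinary block $U$. By~\eqref{Orthogonal}, $P_{T'}\subseteq H_U(z)$ and $P_T\subseteq H_U(z')$. So Lemma~\ref{Hyperplane} gives $H_U(z)=H_{T'}(z')$ and $H_U(z')=H_T(z)$. By Lemma~\ref{Angles},
\[e_U+\theta(z)\equiv e_{T'}+\theta(z'),\qquad e_U+\theta(z')\equiv e_T+\theta(z).\]
Adding these shows that $q+1$ divides $e_T+e_{T'}-2e_U$. But by~\eqref{Exponents}, this integer lies strictly between $0$ and $4L\leq q$.

\emph{Case 2}: The blocks are nested, say $T'\subseteq A$ where $A$ is a part of $T$. Then $P_{T'}\subseteq P_T$, so $H_{T'}(z')=H_T(z)$. Lemma~\ref{Angles} and~\eqref{Exponents} give $\theta(z)\not\equiv\theta(z')$, so $z$ and $z'$ are linearly independent. Let $M=\spn{z,z'}$, and note that $M\subseteq\spn A\cap R$. Since $z'\in P_{T'}=H_T(z)$, the form $\omega_T$ vanishes on $M$. As $\dim M=2$ and $\dim R=4$, the space $M$ is its own orthogonal complement under $\omega_T$.

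Choose $b\in T\setminus A$. By~\eqref{Orthogonal}, $w_b$ is orthogonal to $M$, and hence
\[w_b\in M\subseteq\spn T\cap R.\]
Now let $U$ be the parent of $T$ and choose $y\in U\setminus T$. Applying~\eqref{Orthogonal} to $U$ gives $\omega_U(w_b,w_y)=0$, which contradicts~\eqref{Nonzero}. \qed

\medskip
By Lemmas~\ref{Counting} and~\ref{OneDependence}, a set with a tree structure under $\rho$ has at most seven vertices. So $f(n,p,p)\leq n^{1/5+o(1)}$ for every fixed $p\geq8$ by Lemma~\ref{Reduction}. This proves Theorem~\ref{Eight}.

\section{Bilinear colorings in higher dimensions}\label{LimitSection}

In this section we prove Theorem~\ref{Limit}. Points, lines, planes, and hyperplanes are projective, while the dimension of a subspace is its vector space dimension. For a bilinear form $B$, we write $A^\perp=\{y:B(A,y)=0\}$ and ${}^\perp A=\{x:B(x,A)=0\}$.

\subsection{Covering lemmas}

We need two standard facts. The first is the argument behind the lower bound in~\eqref{EGbounds}: pass to the largest monochromatic neighborhood of a vertex and use induction on $j$. The second follows by counting paths of length two and using convexity.

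\begin{fact}\label{Greedy}
Let $j\geq2$. In an edge-coloring with $k$ colors, any set of more than $(k+1)^{j-2}$ vertices contains $j$ vertices spanning at most $j-1$ colors.
\end{fact}

\begin{fact}\label{Codegree}
If a bipartite graph has parts of sizes at most $m$ and $M$ and has at least $\delta mM$ edges, where $\delta m\geq2$, then two vertices of the first part have at least $\delta^2M/2$ common neighbors.
\end{fact}

\begin{lemma}\label{Cover}
Let $r\geq2$, and let $B$ be a nonzero degenerate bilinear form on $\field_q^{r+1}$. The pairs of points $(x,y)$ with $B(x,y)=0$ can be covered by $O(q^{r-1})$ products of a line and a hyperplane.
\end{lemma}

\begin{proof}
Fix a point $z$ with $B(z,\cdot)=0$. If $B(x,\cdot)\neq0$, then the hyperplane $x^\perp$ depends only on the line $xz$, and there are $O(q^{r-1})$ lines through $z$. The remaining points $x$ lie in a hyperplane. That hyperplane is covered by $O(q^{r-2})$ lines, and the whole space is covered by $q+1$ hyperplanes.
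\end{proof}

\begin{lemma}\label{Box}
Let $B_1$ and $B$ be nondegenerate bilinear forms on $\field_q^6$. Let $\Gamma$ be a set of at least $q^{12-o(1)}$ triples of points $(v,a,b)$ with $a\neq b$ and
\[B_1(v,a)=B_1(v,b)=B(a,b)=0.\]
Then there are lines $m,m'$ and a plane $\Pi$ with $|\Gamma\cap(m\times m'\times\Pi)|\geq q^{4-o(1)}$.
\end{lemma}

\begin{proof}
After applying an invertible linear map to the first entry of each triple, we may assume that $B_1=B$. Consider the quadratic form $F(x)=B(x,x)$. If $F$ has rank at most $2$, let $I$ be the set of points of a four-dimensional subspace on which $F$ vanishes, and put $s=1$. Otherwise, let $I$ be the set of all points at which $F$ vanishes, and put $s=q$. In both cases $|I|=O(sq^3)$.

Let $\mathcal L$ be the set of lines $m$ such that $z\in m\subseteq{}^\perp z$ for some $z\in I$. Each $z$ gives $O(q^3)$ lines, so $|\mathcal L|=O(sq^6)$. Say that $m$ \emph{carries} $(v,a,b)$ if $v\in m$ and $a,b\in m^\perp$. We claim that all but $O(q^{11})$ triples of $\Gamma$ are carried by at least $s$ lines of $\mathcal L$.

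Choosing $a,b,v$ in this order shows that $O(q^4\cdot q^4\cdot q^3)$ triples have $a\in I$. Choosing $v,a,b$ in this order gives the same bound for the triples with $v\in I$ and $a\notin I$. Discard all of these. For a remaining triple, let
\[E=v^\perp\cap{}^\perp a\cap{}^\perp b,\]
a subspace of dimension at least $3$. For each $z\in I\cap E$, the line $vz$ belongs to $\mathcal L$ and carries the triple. If $s=1$, then $I$ meets $E$ because $4+3>6$, and the claim follows.

Suppose that $s=q$. Then $F(v)\neq0$, so $v$ lies in the four-dimensional space ${}^\perp a\cap{}^\perp b$ but not in $E$. Hence $\dim E=3$, and distinct points $z\in E$ give distinct lines $vz$. If $F$ is nondegenerate on $E$, then $I\cap E$ is a conic with $q+1$ points, as required. It remains to count the triples for which $F$ is degenerate on $E$. Since $F$ has rank at least $3$, the Gram determinant of three vectors under its polar form is a nonzero polynomial of degree $6$ in $18$ variables, and so it has $O(q^{17})$ zeros. Each three-dimensional subspace has $\Omega(q^9)$ ordered bases, so there are $O(q^8)$ choices for $E$. Given $E$, there are $O(q^2)$ choices for $v\in{}^\perp E$. Both $a$ and $b$ lie on the line $\spn{E,v}^\perp$, and since $F(a)\neq0$, the point $b$ is the only point of this line in $a^\perp$. This leaves $O(q^8\cdot q^2\cdot q)$ triples and proves the claim.

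By averaging, some $m\in\mathcal L$ carries at least $q^{6-o(1)}$ triples of $\Gamma$. Take $z$ with $z\in m\subseteq{}^\perp z$. Then $z\in m^\perp$ and $B(z,m^\perp)=0$, so $B$ is degenerate on the four-dimensional space $m^\perp$. It is not zero there, since it is nondegenerate on $\field_q^6$. By Lemma~\ref{Cover} with $r=3$, the triples carried by $m$ are covered by $O(q^2)$ sets $m\times m'\times\Pi$, and one of these is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{Limit}}

We use induction on $d=p-2\geq5$. For the sake of the induction, we assume only that all but $O(q^{2d-\eta})$ edges have bilinear colors, for some fixed $0<\eta\leq1/5$. Let $k\leq q^{1+o(1)}$ be the number of colors, and suppose that we have a $(d+2,d+2)$-coloring for infinitely many $q$. Call a color \emph{regular} if it is bilinear and its form is nondegenerate, and call an edge regular if its color is.

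First, suppose that a bilinear color with a degenerate form has at least $q^{2d-5/4}$ edges. By Lemma~\ref{Cover}, some product of a line and a hyperplane contains $\Omega(q^{d-1/4})$ of them. By Fact~\ref{Codegree}, two vertices have $\Omega(q^{d-3/2})$ common neighbors in this color. This exceeds $(k+1)^{d-2}$, so by Fact~\ref{Greedy} some $d$ of these neighbors span at most $d-1$ colors. We obtain $d+2$ vertices with at most $d+1$ colors, a contradiction. Hence the number of irregular edges is at most $O(q^{2d-\eta})+kq^{2d-5/4}=O(q^{2d-\eta})$.

For each vertex $v$ and regular color $c$, let $Y_{v,c}$ be the set of vertices $a>v$ such that $va$ has color $c$. There are at most $q^{d+1+o(1)}$ of these sets, and their sizes sum to $q^{2d-o(1)}$. By convexity,
\[\sum_{v,c}\binom{|Y_{v,c}|}{2}\geq q^{3d-1-o(1)}.\]
For a given regular $c$, an edge lies inside $Y_{v,c}$ for only $O(q^{d-2})$ vertices $v$, because $B_c$ is nondegenerate. So if $i(Y)$ denotes the number of irregular edges inside $Y$, then
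\[\sum_{v,c}i(Y_{v,c})\leq q^{3d-1-\eta+o(1)}.\]

\emph{Case 1}: $d=5$. By the last two inequalities, there are regular colors $c,c'$ and at least $q^{12-o(1)}$ triples $v<a<b$ such that $va$ and $vb$ have color $c$ and $ab$ has color $c'$. By Lemma~\ref{Box}, at least $q^{4-o(1)}$ of them lie in one set $m\times m'\times\Pi$. Apply Fact~\ref{Codegree} first to the parts $m$ and $m'\times\Pi$, and then to the resulting common neighborhood, viewed as a graph with parts $m'$ and $\Pi$. We obtain $v\neq v'$, $a\neq a'$, and a set $C$ of $q^{2-o(1)}$ vertices such that every triple in $\{v,v'\}\times\{a,a'\}\times C$ is one of ours. By Fact~\ref{Greedy}, three vertices of $C$ span at most two colors. Adding $v,v',a,a'$ introduces only $c$, $c'$, and the colors of $vv'$ and $aa'$. So seven vertices span at most six colors, a contradiction.

\emph{Case 2}: $d>5$. By averaging, some $Y=Y_{v,c}$ satisfies
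\[\binom{|Y|}{2}-q^{\eta/2}\,i(Y)\geq q^{2d-2-o(1)}.\]
The set $Y$ lies in a hyperplane, so $|Y|=q^{d-1-o(1)}$ and $i(Y)=O(q^{2(d-1)-\eta/2})$. A nondegenerate form has a nonzero restriction to this hyperplane, so the regular colors remain bilinear on $Y$. By induction, $Y$ contains $d+1$ vertices spanning at most $d$ colors. Together with $v$ they span at most $d+1$ colors, a contradiction. \qed

\section{Conclusion}

The equality $f(n,p,p)=n^{1/(p-2)+o(1)}$ is now known for $3\leq p\leq6$. In the first open case we have
\[n^{1/5}-1\leq f(n,7,7)\leq n^{1/4+o(1)}.\]
The coloring $\rho$ has the right number of colors to match this lower bound, and its tree structures are too large by only one vertex. Theorem~\ref{Limit} shows that no other choice of forms on $\field_q^6$, and no subpolynomial splitting of the color classes, can yield a $(7,7)$-coloring. That theorem says nothing about arbitrary colorings, but it gives some reason to ask whether $f(n,7,7)\geq n^{1/5+c}$ for some $c>0$ and all large $n$.

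\begin{thebibliography}{9}

\bibitem{BDLP} P. Bennett, M. Delcourt, L. Li, and L. Postle. On generalized Ramsey numbers in the non-integral regime. \emph{Electron. J. Combin.}, 33(2):P2.18, 2026.

\bibitem{BDE} P. Bennett, A. Dudek, and S. English. A random coloring process gives improved bounds for the Erd\H{o}s-Gy\'arf\'as problem on generalized Ramsey numbers. \emph{Electron. J. Combin.}, 32(2):P2.21, 2025.

\bibitem{BIP} A. Bishnoi, F. Ihringer, and V. Pepe. A construction for clique-free pseudorandom graphs. \emph{Combinatorica}, 40:307--314, 2020.

\bibitem{CH55} A. Cameron and E. Heath. A $(5,5)$-colouring of $K_n$ with few colours. \emph{Combin. Probab. Comput.}, 27:892--912, 2018.

\bibitem{CH} A. Cameron and E. Heath. New upper bounds for the Erd\H{o}s-Gy\'arf\'as problem on generalized Ramsey numbers. \emph{Combin. Probab. Comput.}, 32:349--362, 2023. arXiv:2006.09577.

\bibitem{CFLS} D. Conlon, J. Fox, C. Lee, and B. Sudakov. The Erd\H{o}s-Gy\'arf\'as problem on generalized Ramsey numbers. \emph{Proc. London Math. Soc.}, 110:1--18, 2015.

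\bibitem{EG} P. Erd\H{o}s and A. Gy\'arf\'as. A variant of the classical Ramsey problem. \emph{Combinatorica}, 17:459--467, 1997.

\bibitem{Mubayi} D. Mubayi. An explicit construction for a Ramsey problem. \emph{Combinatorica}, 24:313--324, 2004.

\end{thebibliography}

\end{document}
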